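\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{step}{Step}

\newcommand{\emptyword}{\varnothing}
\newcommand{\shuffle}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\st}{\mathsf{st}}
\newcommand{\ol}{\overline}

\begin{document}

\title{Shuffles, Knuth Relations, and a Theorem of Schocker}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent
  Schocker proved that the Solomon descent algebra consists of exactly
  those elements of the Lie convolution algebra whose coefficients
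  depend only on the Schensted $Q$-symbol. We give a short, elementary
  proof. In an extremal counterexample, the shuffle relations reduce
  to an equality, up to sign, of just two coefficients. This equality
  is incompatible with the Knuth relations. No structure theory of
  Hopf algebras is needed.
\end{abstract}

\section{Introduction}

The convolution algebra of permutations
$$
\PP=\bigoplus_{n\ge 0}\Q\Sym_n
$$
of Malvenuto and Reutenauer (\cite{MR}) contains the Solomon descent
algebra $\DD$ (\cite{Sol,GKLLRT}) together with two enlargements of
quite different origin. One is the Lie convolution algebra $\LL$ of
Patras and Reutenauer (\cite{PaR}), whose generators are the
multilinear Lie polynomials. The other is the coplactic algebra $\QQ$
of Poirier and Reutenauer (\cite{PoR}), which comes from the
Robinson--Schensted correspondence. In 2002, Schocker found that the
two have nothing else in common (\cite[Theorem~1]{Sch}).

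\begin{thm}[Schocker] \label{main}
  $\LL\cap\QQ=\DD$.
\end{thm}

In particular, every Lie element in $\QQ$ belongs to $\DD$
(\cite[Theorem~2]{Sch}). The version with integer coefficients follows
at once; see the remark at the end of Section~\ref{proof}.

Schocker's proof is the only earlier one we know of. It reduces the
theorem to the case of Lie elements, using the Hopf structures of
$\LL$ and $\QQ$, the description of the primitive elements of $\LL$,
and the Milnor--Moore theorem. It then shows, by several inductions
and case distinctions in which Lie and Knuth relations alternate, that
exchanging two non-adjacent letters $a$ and $a+1$ does not change a
coefficient.

We keep this formulation by exchanges. The ideas of bringing $a$ to
the front, of reversing the word between $a$ and $a+1$, and of
shifting its letters by further exchanges also have their origin in
\cite[Section~3]{Sch}. The new point is to consider a violation in
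which $a$ and $a+1$ are \emph{as far apart as possible}. The shuffle
sums to be evaluated then have a single non-zero term, and what
remains is a small fact about sets of permutations
(Proposition~\ref{head}). Choosing $a$ minimal disposes of the letters
below $a$. Moreover, the argument applies directly to every element of
$\LL\cap\QQ$, so the Hopf algebraic reduction is not required. The
only result quoted in the proof of $\LL\cap\QQ\subseteq\DD$ is Knuth's
description of the coplactic classes.

Section~\ref{relations} collects the relations satisfied by the three
algebras, and Section~\ref{proof} contains the extremal argument.

\section{Descent, Coplactic, and Shuffle Relations} \label{relations}

Let $\Q\N^*$ be the algebra of words over $\N=\{1,2,\ldots\}$, with
concatenation as product and the empty word $\emptyword$ as identity.
Write $|w|$ for the length of a word $w$ and $\ol w$ for its reversal.
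A permutation $\pi\in\Sym_n$ is regarded as a word
$\pi_1\ldots\pi_n$. If $w$ has $k$ letters, all distinct, then
$\st(w)\in\Sym_k$ is the word whose letters are in the same relative
order. For $\varphi\in\Q\Sym_n$, the coefficient of $\pi$ in $\varphi$
is denoted by $\varphi(\pi)$, and this notation is extended linearly
in $\pi$.

The \emph{descent set} of $\pi$ is $\{\,i\mid\pi_i>\pi_{i+1}\,\}$. Let
$\DD_n$ (respectively, $\QQ_n$) consist of all $\varphi\in\Q\Sym_n$
such that $\varphi(\pi)$ depends only on the descent set
(respectively, the Schensted $Q$-symbol) of $\pi$. Then
$\DD=\bigoplus_n\DD_n$ and $\QQ=\bigoplus_n\QQ_n$.

For $1\le a<n$, let $\pi\tau_a$ arise from $\pi$ by exchanging the
letters $a$ and $a+1$. Call $\pi\to\pi\tau_a$ a \emph{descent move} if
some letter stands between $a$ and $a+1$ in $\pi$, and a
\emph{coplactic move} if $a-1$ or $a+2$ does. The first proposition is
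known (\cite[4.2]{BL}); we include its short proof.

\begin{prop}[Descent Relations] \label{descent}
  An element $\varphi\in\Q\Sym_n$ lies in $\DD_n$ if and only if its
  coefficients are invariant under descent moves.
\end{prop}

\begin{proof}
  Descent moves preserve the descent set. Starting from any
  permutation, apply descent moves that lower the number of inversions
  as long as possible. In the end, each letter $a+1$ stands either
  immediately before $a$ or somewhere after $a$. Such a word is a
  concatenation $(i_1\ldots 1)(i_2\ldots i_1+1)\cdots(n\ldots i_r+1)$
  of decreasing runs of consecutive letters, so it is determined by
  its descent set.
\end{proof}

By Knuth's theorem (\cite{Kn}, applied to inverse permutations), two
permutations have the same $Q$-symbol if and only if they are
connected by coplactic moves. In other words:

\begin{prop}[Coplactic Relations] \label{coplactic}
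  An element $\varphi\in\Q\Sym_n$ lies in $\QQ_n$ if and only if its
  coefficients are invariant under coplactic moves.
\end{prop}

For $\lambda\in\Q\Sym_k$ and a set $A$ of $k$ letters, let
$\lambda[A]$ be obtained by substituting the elements of $A$, in
increasing order, for $1,\ldots,k$. The \emph{convolution product} of
elements $\lambda_i\in\Q\Sym_{k_i}$ of total degree
$n=k_1+\cdots+k_r$ is
\begin{equation} \label{conv}
  \lambda_1*\cdots*\lambda_r=\sum\lambda_1[A_1]\cdots\lambda_r[A_r],
\end{equation}
summed over all ordered partitions $(A_1,\ldots,A_r)$ of
$\{1,\ldots,n\}$ with $|A_i|=k_i$. A \emph{Lie polynomial} is a linear
combination of letters and their iterated commutators; if it lies in
some $\Q\Sym_k$, it is a \emph{Lie element}. The convolution products
of Lie elements of total degree $n$ span a space $\LL_n$, and
$\LL=\bigoplus_n\LL_n$.

The inclusion $\DD\subseteq\LL\cap\QQ$ is the familiar half of
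Theorem~\ref{main}. Indeed, $\DD\subseteq\QQ$ because every coplactic
move is a descent move, and $\DD\subseteq\LL$ is shown in \cite{PaR}.
(The algebra $\DD$ is spanned by the convolution products of the words
$\iota_n=12\ldots n$, and these lie in $\LL$ by the Newton identity
$n\iota_n=\sum_{k=1}^n\iota_{n-k}*[\ldots[[1,2],3],\ldots,k]$ of
\cite{GKLLRT}.)

The \emph{shuffle product} $p\shuffle q$ is the sum of all
interleavings of the words $p$ and $q$. Sorting by the first letter
gives, for letters $x$ and $y$,
\begin{equation} \label{recursion}
  xp\shuffle yq=x(p\shuffle yq)+y(xp\shuffle q).
\end{equation}
All we need to know about $\LL$ is the next proposition. Its first
assertion restates, in terms of coefficients, the compatibility of
$\LL$ with the unshuffling map, which is due to Patras and Reutenauer
(\cite{PaR}).

\begin{prop}[Shuffle Relations] \label{shuffle}
  Let $\varphi\in\LL_n$ and $\alpha\in\Sym_k$, where $k\le n$. Then
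  there is an element $\varphi_\alpha\in\LL_{n-k}$ such that
  $$
  \varphi(p\shuffle q)=\varphi_\alpha(\st(q))
  \qquad\text{whenever $pq\in\Sym_n$ and $\st(p)=\alpha$.}
  $$
  If $\varphi\in\QQ_n$, then $\varphi_\alpha\in\QQ_{n-k}$.
\end{prop}

\begin{proof}
  Let $\delta:\Q\N^*\to\Q\N^*\otimes\Q\N^*$ be the algebra
  homomorphism with $\delta(x)=x\otimes\emptyword+\emptyword\otimes x$
  for all letters $x$. This formula passes to commutators, so it holds
  for all Lie polynomials $x$. The coefficient of $p\otimes q$ in
  $\delta(\varphi)$ is $\varphi(p\shuffle q)$.

  For the first assertion, we may assume that
  $\varphi=\lambda_1*\cdots*\lambda_r$ with Lie elements $\lambda_i$.
  When $\delta$ is applied to \eqref{conv}, each factor
  $\lambda_i[A_i]$ goes as a whole to the left or to the right of the
  tensor sign. Hence
  $$
  \varphi(p\shuffle q)=\sum_I\lambda_I(\st(p))\,\lambda_{I'}(\st(q)).
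  $$
  Here $\lambda_I$ is the convolution product of the $\lambda_i$,
  $i\in I$, in their given order, $I$ ranges over the subsets of
  $\{1,\ldots,r\}$ for which this product has degree $k$, and $I'$ is
  the complement of $I$. Thus
  $\varphi_\alpha=\sum_I\lambda_I(\alpha)\,\lambda_{I'}$ will do.

  For the second assertion, take $p$ to consist of the $k$ largest
  letters. Then $\varphi_\alpha(q)=\varphi(p\shuffle q)$ for all
  $q\in\Sym_{n-k}$, and a coplactic move on $q$ is a coplactic move on
  each summand of $p\shuffle q$.
\end{proof}

\section{Coplactic Elements of the Lie Convolution Algebra} \label{proof}

It remains to prove $\LL\cap\QQ\subseteq\DD$. The shuffle relations
will supply one move in addition to the coplactic ones, namely the
reversal of a certain factor. We first look at the effect of such a
move.

\begin{example}
  The only permutations connected to $2413$ by coplactic moves are
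  $2413$ and $3412$. If the first two letters may also be reversed,
  then $1$ and $2$ can be brought to the front:
  $$
  24|13\to 42|13\to 32|14\to 23|14\to 13|24\to 31|24\to 21|34.
  $$
\end{example}

This is a general phenomenon.

\begin{prop} \label{head}
  Let $2\le\ell\le m$, and call the first $\ell$ letters of a word in
  $\Sym_m$ its \emph{head}. If a non-empty set $Z\subseteq\Sym_m$ is
  closed under coplactic moves and under reversal of the head, then
  some word in $Z$ has both $1$ and $2$ in its head.
\end{prop}

\begin{proof}
  Let $y$ be the least value taken on $Z$ by the second smallest
  letter of the head, and suppose that $y\ge3$. No word in $Z$ has two
  letters $<y$ in its head. Let $Y$ consist of the words in $Z$ whose
  head contains $y$ and, further to the right, a smaller letter. This
  set is non-empty, since heads may be reversed. In each of its words,
  $y$ precedes all smaller letters.

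  We claim that \emph{the letters $y,y-1,\ldots,1$ occur in this order
  in every word of $Y$.} Otherwise, choose $i<y$ maximal such that $i$
  precedes $i+1$ in some $\pi\in Y$. Then $i+2\le y$, and $i+2$ also
  precedes $i+1$, by maximality. Showing these three letters only,
  $\pi$ admits one of the coplactic moves
  $$
  (i,\,i+2,\,i+1)\to(i+1,\,i+2,\,i),\qquad
  (i+2,\,i,\,i+1)\to(i+1,\,i,\,i+2).
  $$
  If $i+2<y$, the new word lies in $Y$ and has $i+1$ before $i+2$,
  against the choice of $i$. If $i+2=y$, the second move applies, and
  $y-1$ lies outside the head of $\pi$ because it comes after $y-2$.
  The move therefore puts a second letter $<y$ into the head, which is
  impossible. This proves the claim.

  Consequently, the head of any word in $Y$ contains $y$ and $y-1$,
  but not $y-2$. Reverse the head, make a coplactic move, and reverse
  again. With a bar marking the end of the head, this reads
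  \begin{align*}
    (y,\,y-1\mid y-2)&\to(y-1,\,y\mid y-2)\\
    &\to(y-2,\,y\mid y-1)\to(y,\,y-2\mid y-1).
  \end{align*}
  The last word lies in $Y$ and contradicts the claim.
\end{proof}

Now suppose that $\varphi\in\LL_n\cap\QQ_n$ is not in $\DD_n$, with
$n$ \emph{minimal}. By Proposition~\ref{descent}, some descent move
$\pi\to\pi\tau_a$ changes the coefficient in $\varphi$. Choose $a$
\emph{minimal} with this property, and put $b:=a+1$. Define
$\psi\in\Q\Sym_n$ by
$$
\psi(\pi):=\varphi(\pi)-\varphi(\pi\tau_a),
\qquad\text{so that}\qquad
\psi(\pi\tau_a)=-\psi(\pi).
$$
The \emph{gap} of $\pi$ is the word standing between $a$ and $b$,
whichever of them comes first. Let $\ell\ge1$ be the \emph{maximal}
length of the gap of a permutation $\pi$ with $\psi(\pi)\ne0$, and set
$$
X:=\{\,awbv\in\Sym_n \mid |w|=\ell,\ \psi(awbv)\ne0\,\}.
$$
By Proposition~\ref{coplactic},
\begin{equation} \label{forbidden}
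  \text{no word in $X$ has $a-1$ or $a+2$ in its gap.}
\end{equation}
Three steps will allow us to apply Proposition~\ref{head} and
contradict \eqref{forbidden}.

\begin{step} \label{front}
  The set $X$ is non-empty.
\end{step}

\begin{proof}
  Choose $uawbv\in\Sym_n$ with $|w|=\ell$, $\psi(uawbv)\ne0$, and $u$
  as short as possible. Every other summand of $u\shuffle awbv$ has a
  gap of length at least $\ell$ and fewer than $|u|$ letters in front
  of $a$, so $\psi$ vanishes on it. With $\alpha:=\st(u)$,
  Proposition~\ref{shuffle} gives
  $$
  0\ne\psi(uawbv)=\psi(u\shuffle awbv)
  =\varphi_\alpha(\st(awbv))-\varphi_\alpha(\st(bwav)).
  $$
  The two permutations on the right differ by a descent move. Hence
  $\varphi_\alpha$ lies in $\LL\cap\QQ$ but not in $\DD$. Its degree
  is $n-|u|$, so $u=\emptyword$ by the minimality of $n$.
\end{proof}

The next step is the heart of the proof. The telescoping sum in it is
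the classical one behind the relations for coefficients of Lie
polynomials (compare \cite[Corollary~2.4]{Sch}).

\begin{step} \label{reverse}
  If $awbv\in X$, then
  $$
  \psi(awbv)=(-1)^\ell\,\psi(a\ol wbv).
  $$
  In particular, $X$ is closed under reversal of the gap, and
  $\ell\ge2$.
\end{step}

\begin{proof}
  Let $pq\in\Sym_n$ with $a$ in $p$ and $b$ in $q$. Exchanging $a$ and
  $b$ affects neither $\st(p)$ nor $\st(q)$, so
  $\psi(p\shuffle q)=0$, by Proposition~\ref{shuffle}. Write
  $awb=x_0x_1\ldots x_{\ell+1}$ and put
  $$
  t_i:=\psi\bigl(x_i\,(x_{i-1}\ldots x_0\shuffle
  x_{i+1}\ldots x_{\ell+1}v)\bigr)
  \qquad(0\le i\le\ell+1).
  $$
  For $0\le i\le\ell$, formula \eqref{recursion} yields
  $$
  t_i+t_{i+1}=\psi(x_i\ldots x_0\shuffle x_{i+1}\ldots x_{\ell+1}v)=0.
  $$
  Therefore $\psi(awbv)=t_0=(-1)^{\ell+1}t_{\ell+1}$. Every summand of
  $b(\ol wa\shuffle v)$ other than $b\ol wav$ has a gap longer than
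  $\ell$, so
  $$
  t_{\ell+1}=\psi\bigl(b(\ol wa\shuffle v)\bigr)
  =\psi(b\ol wav)=-\psi(a\ol wbv).
  $$
  This proves the formula. For $\ell=1$, it would force
  $\psi(awbv)=0$.
\end{proof}

\begin{step} \label{large}
  All letters in the gap of a word in $X$ are greater than $b$.
\end{step}

\begin{proof}
  Otherwise, let $x<a$ be maximal such that $x$ lies in the gap of
  some $\pi\in X$. Then $x+1<a$, by \eqref{forbidden}, and $x+1$ stands
  to the right of $b$, by the choice of $x$. Exchanging $x$ and $x+1$
  is thus a descent move on both $\pi$ and $\pi\tau_a$. By the
  minimality of $a$, it changes neither of their coefficients in
  $\varphi$. Since $\tau_x$ commutes with $\tau_a$, we obtain
  $\psi(\pi\tau_x)=\psi(\pi)$. So $\pi\tau_x$ lies in $X$ and has
  $x+1$ in its gap, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  In each word of $X$, delete the letters $\le b$ and subtract $b$
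  from the others. The resulting set $Z\subseteq\Sym_{n-b}$ is
  non-empty, by Step~\ref{front}. By Step~\ref{large}, each gap becomes
  a head of length $\ell$. By Step~\ref{reverse}, $\ell\ge2$ and $Z$ is
  closed under reversal of the head.

  A coplactic move on the image of $\pi\in X$ lifts to a coplactic
  move on $\pi$ in which all three letters involved exceed $b$. The
  same exchange is a coplactic move on $\pi\tau_a$, and it commutes
  with $\tau_a$, so it preserves $\psi(\pi)$. Hence $Z$ is also closed
  under coplactic moves.

  By Proposition~\ref{head}, some word in $Z$ has $1$ in its head.
  That is, some word in $X$ has $b+1=a+2$ in its gap, contrary to
  \eqref{forbidden}. Thus $\LL_n\cap\QQ_n\subseteq\DD_n$ for all $n$.
  The opposite inclusion was recalled in Section~\ref{relations}.
\end{proof}

We close with a comment on the ring of coefficients.

\begin{remark}
  In \cite{Sch}, the theorem is stated inside
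  $\PP_\Z=\bigoplus_n\Z\Sym_n$. Let $\DD_\Z$, $\QQ_\Z$ and $\LL_\Z$ be
  the intersections of $\DD$, $\QQ$ and $\LL$ with $\PP_\Z$. The first
  two are the $\Z$-spans of the descent class sums and of the
  coplactic class sums, and Theorem~\ref{main} gives
  $$
  \LL_\Z\cap\QQ_\Z=\DD_\Z\,.
  $$
  For the smaller ring $\LL'\subseteq\LL_\Z$ generated over $\Z$ by
  the integral Lie elements, it gives
  $\LL'\cap\QQ_\Z\subseteq\DD_\Z$. Equality requires $\LL_\Z$ rather
  than $\LL'$: in degree two, $\LL'$ is spanned by $12+21$ and
  $12-21$, and so misses the word $12\in\DD_\Z$.
\end{remark}

\end{document}
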